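\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof of breakdown]{A short proof of breakdown for the
M\"uller-Israel-Stewart equations with bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disconzi, Hoang and Radosz proved that certain smooth, localized perturbations
of a constant state of a relativistic fluid with bulk viscosity become singular
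or unphysical in finite time. We give a short proof of their theorem. The bound
on the lifespan comes from Taylor's formula for the second moment of the energy
and two pointwise consequences of the weak energy condition. No estimate for
the viscous pressure is needed. As a result, the growth, monotonicity and
integrability hypotheses on the constitutive functions can be dropped, and
fluids without a conserved particle number are covered as well.
\end{abstract}

\maketitle

\section{Introduction}

Viscosity matters in the description of the quark-gluon plasma, and it is
expected to matter in neutron star mergers. The usual way of reconciling it
with relativity is due to M\"uller, Israel and Stewart \cite{Mu,IS}, who treat
the viscous stresses as unknowns obeying relaxation laws. When only bulk
viscosity is present, Bemfica, Disconzi and Noronha \cite{BDN} showed that the
resulting equations are causal and locally well-posed under natural conditions.
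Disconzi, Hoang and Radosz \cite{DHR} then showed that solutions can break down
in finite time. The purpose of this paper is to prove their theorem by a much
shorter argument.

\begin{quotation}
\textbf{Main result (stated precisely in Theorem \ref{T:main}):}
A constant equilibrium state with sound speed $0<c<1$ can be modified smoothly,
inside any given ball, so that the solution of the M\"uller-Israel-Stewart
equations either blows up in $C^1$ or leaves every compact set of physical
states in finite time.
\end{quotation}

The proof in \cite{DHR} uses the method of averaged quantities of Sideris
\cite{Si85}, which was carried over to relativistic perfect fluids by Guo and
Tahvildar-Zadeh \cite{GT} and by Pan and Smoller \cite{PS}. A non-relativistic
viscous counterpart is in \cite{LDN}. The main obstacle in \cite{DHR} is that
the virial identity contains the viscous pressure $\Pi$, which no equation of
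state controls. It is overcome there by an a-priori bound for $\Pi$, obtained
from an auxiliary transport equation in state space. More recently, Bemfica
\cite{Be} obtained gradient blowup for plane-symmetric barotropic flows under a
genuine nonlinearity condition, and Oliveira and Denicol \cite{OD} studied loss
of regularity in stationary shock profiles. These two works do not concern data
localized in $\R^3$, and we know of no other proof of the theorem of \cite{DHR}.

Our observation is that $\Pi$ need not be estimated. A perturbation spreads
into the constant state with speed at most $c<1$, whereas the energy of a thin,
very fast shell starts moving outward at nearly the speed of light. To stay
behind the sound front, this energy would have to be slowed down almost at
once. The weak energy condition forbids this, because it bounds the tension in
the fluid by the energy density, and the total energy is conserved.

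Section \ref{S:setting} contains the definitions, the statements and a
comparison with \cite{DHR}. The proofs are in Section \ref{S:proof}. Section
\ref{S:general} is a supplement, not used for the main result, in which we
recover the explicit breakdown criterion of \cite{DHR} with a better constant.

\section{Setting and statement of the results}\label{S:setting}

\subsection{The equations of motion}

\begin{notation}
We use coordinates $(t,x)$ on $\R^{1+3}$, the metric
$g=\operatorname{diag}(-1,1,1,1)$, and the summation convention, with Greek
indices in $\{0,1,2,3\}$ and Latin indices in $\{1,2,3\}$. The spatial gradient
is $\nabla$. The ball $\{|x|<R\}$ is $B_R$, and $|B_R|$ is its volume. A ring
over a quantity denotes its value at $t=0$.
\end{notation}

The unknowns are the energy density $\rho$, the particle density $n$, the
viscous pressure $\Pi$, and the four-velocity $u=(u^0,\bu)$, where
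$u^0=\sqrt{1+|\bu|^2}$. The pressure $p$ and the transport coefficients
$\zeta,\tau_0,\lambda$ are given functions of $(\rho,n)$ on an open set
$\cO\subset(0,\infty)^2$. We abbreviate
\[
q=p+\Pi,\qquad e=\rho+p+\Pi,\qquad D=u^\alpha\del_\alpha,\qquad
\theta=\del_\alpha u^\alpha .
\]

\begin{definition}
By the M\"uller-Israel-Stewart equations we mean the system
\begin{align}
&D\rho+e\theta=0,\label{E:rho}\\
&eDu_\alpha+\del_\alpha q+u_\alpha Dq=0,\label{E:u}\\
&Dn+n\theta=0,\label{E:n}\\
&\tau_0D\Pi+\Pi+\lambda\Pi^2+\zeta\theta=0.\label{E:Pi}
\end{align}
\end{definition}

Equations \eqref{E:rho} and \eqref{E:u} are the components, along $u$ and
orthogonal to $u$, of the conservation law
\begin{equation}\label{E:T}
\del_\alpha T^{\alpha\beta}=0,\qquad
T^{\alpha\beta}=eu^\alpha u^\beta+qg^{\alpha\beta}.
\end{equation}

\subsection{Admissible solutions}
We follow the definitions of \cite{DHR}. The sound speed $c_s$ is defined, at
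states with $e\neq0$, by
\[
c_s^2=\del_\rho p+\frac{n\,\del_np+\zeta/\tau_0}{e}.
\]

\begin{definition}
The set $\cP$ of \emph{physical states} consists of all
$(\rho,n,\Pi)\in\cO\times\R$ at which $c_s^2$ is defined and $0<c_s^2<1$.
Initial data, or a solution on $[0,T)\times\R^3$, are \emph{admissible} if they
are of class $C^1$ and $(\rho,n,\Pi)\in\cP$ everywhere.
\end{definition}

\begin{assumption}\label{A}
The functions $p,\zeta,\tau_0,\lambda$ are smooth on $\cO$, and $\tau_0>0$. The
constants $\bar\rho,\bar n$ satisfy $(\bar\rho,\bar n,0)\in\cP$ and
$\bar e:=\bar\rho+\bar p>0$, where $\bar p=p(\bar\rho,\bar n)$.
\end{assumption}

The hypotheses of the main theorem of \cite{DHR} imply Assumption \ref{A} with
$\cO=(0,\infty)^2$. Indeed, condition (A1) there gives $\bar e\geq0$, and
$\bar e\neq0$ because the sound speed of the constant state is defined.

Given $R_0>0$, we put
\[
c=c_s(\bar\rho,\bar n,0)\in(0,1),\qquad R(t)=R_0+ct .
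\]
We refer to $(\rho,n,\Pi,\bu)=(\bar\rho,\bar n,0,0)$ as \emph{the constant
state}. Data are called \emph{localized} if they equal the constant state
outside $B_{R_0}$.

\subsection{Statement of the results}

\begin{theorem}[Breakdown of admissible solutions]\label{T:main}
Let Assumption \ref{A} hold and let $R_0>0$. There are smooth admissible data
for \eqref{E:rho}--\eqref{E:Pi} such that:

1) The data are localized.

2) For some $0<T_0<\infty$ they have a unique admissible solution on
$[0,T_0)\times\R^3$. It is smooth, equals the constant state outside
$B_{R(t)}$, and obeys the weak energy condition; in fact $\rho+p+\Pi>0$.

3) The solution has no admissible continuation past $T_0$. Moreover, either
\begin{equation}\label{E:lim}
\lim_{t\to T_0^-}N(t)=\infty,\qquad
N(t):=\|(\rho,n,\Pi)(t)\|_{C^1(\R^3)}+\|\nabla\bu(t)\|_{L^\infty(\R^3)},
\end{equation}
or the values of $(\rho,n,\Pi)$ leave every compact subset of $\cP$.
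\end{theorem}

Only the velocity is perturbed in our data, and $T_0$ can be made as small as
we wish. As in \cite{DHR}, two further statements come with the proof.

\begin{theorem}[Stability]\label{T:stab}
There is $\varepsilon>0$ such that all smooth localized data within
$\varepsilon$ of the data of Theorem \ref{T:main} in the supremum norm are
admissible and satisfy 2) and 3), with $\limsup$ in place of $\lim$ in
\eqref{E:lim}.
\end{theorem}

\begin{theorem}[Perfect fluids]\label{T:euler}
Let Assumption \ref{A} hold with $\zeta=\lambda=0$ and $\tau_0=1$. For the data
of Theorem \ref{T:stab} with $\mathring\Pi=0$, the relativistic Euler
equations, that is, \eqref{E:rho}--\eqref{E:n} with $\Pi=0$, have no global
admissible solution.
\end{theorem}

\subsection{Significance of the results and comparison of proofs}
The virial identity, the sound cone and the use of a fast outgoing shell are
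taken from \cite{Si85,GT,DHR}. Comparing a second moment with the size of its
support is also an old device; see \cite{PS} for relativistic fluids of finite
energy. What we add is the lower bound \eqref{E:Jpp} for the virial in terms of
the conserved energy. This bound is crude, but it suffices over the short time
that a thin shell needs to reach the sound front.

It replaces the following steps of \cite{DHR}: the solution of the transport
equation in state space, the a-priori estimate for $\Pi$, the bounds relating
radial momentum to kinetic energy, the nonlinear differential inequality for
the radial momentum, and the large-data analysis of that inequality. The
structural conditions in (A1)--(A5) of \cite{DHR} are then no longer needed.
For instance, $\zeta/\tau_0$ may be a positive constant, which (A4) excludes.
Furthermore, Section \ref{S:proof} remains valid if $n$ and its equation are
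deleted throughout. Thus Theorems \ref{T:main} and \ref{T:stab} hold for fluids
without a conserved particle number, a case left open in \cite{DHR}. Like
\cite{DHR}, we do not decide which alternative in 3) occurs.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Assumption \ref{A} is in force from now on. We shall obtain Theorem
\ref{T:main} by choosing data that violate the following inequality.

\begin{theorem}\label{T:moment}
If localized data have an admissible solution on $[0,T)\times\R^3$, then for
$0<t<T$
\begin{equation}\label{E:key}
\int_{B_{R_0}}\Big[\big(|x|^2-3t^2-R(t)^2\big)(\mathring T^{00}-\bar\rho)
+2t\,x_i\mathring T^{0i}\Big]dx
\leq\big(\bar\rho R(t)^2+3\bar e t^2\big)|B_{R(t)}| .
\end{equation}
\end{theorem}

We first record the local theory. In \cite{DHR} it is quoted from the
literature. We verify it here because our hypotheses are weaker.

The only result that we use without proof is the following textbook theorem
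\cite[Chapter 2]{Ma}, \cite[Chapter 10]{BS}. Consider a system
$A^\alpha(U)\del_\alpha U=F(U)$ with smooth coefficients on an open set
$\mathcal G$, where the $A^\alpha$ are symmetric, $A^0$ is positive definite,
and $F(\bar U)=0$. Smooth $\mathcal G$-valued data equal to $\bar U$ outside a
ball have a smooth $\mathcal G$-valued solution on some interval $[0,T_0)$ with
this property: if $T_0<\infty$, then $\nabla U$ is unbounded or $U$ leaves
every compact subset of $\mathcal G$. Also, two $C^1$ solutions on $[0,T]$ that
have the same data and equal $\bar U$ outside a ball coincide.

\begin{proposition}\label{P:local}
(a) An admissible solution with localized data satisfies $e>0$. If the data
equal the constant state for $|x-x_0|\leq d$, then so does the solution for
$|x-x_0|\leq d-ct$. In particular, it equals the constant state outside
$B_{R(t)}$.

(b) Smooth admissible localized data have a unique admissible solution, which
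is smooth, on an interval $[0,T_0)$ such that either $T_0=\infty$ or 3) of
Theorem \ref{T:main} holds with $\limsup$ in place of $\lim$.
\end{proposition}

\begin{proof}
The function $e$ is continuous, does not vanish at physical states, and equals
$\bar e>0$ somewhere. Hence $e>0$, and we may replace $\cP$ by its open and
closed subset $\cP\cap\{e>0\}$.

Take $U=(\rho,n,q,\bu)$ as unknown, and let $\bar U$ be the constant state. Put
$\bv=\bu/u^0$, $\kappa=1/(ec_s^2)$ and $f=(\Pi+\lambda\Pi^2)/\tau_0$. By the
chain rule $Dq=-\theta/\kappa-f$, and \eqref{E:rho}--\eqref{E:Pi} are
equivalent to
\begin{align}
&\kappa Dq+\bv\cdot\del_t\bu+\operatorname{div}\bu=-\kappa f,&
&e(I-\bv\otimes\bv)D\bu+\bv\,\del_tq+\nabla q=0,\label{E:wave}\\
&D\rho-e\kappa Dq=e\kappa f,&
&Dn-n\kappa Dq=n\kappa f.\label{E:transport}
\end{align}
The pair \eqref{E:wave} is a symmetric system in $(q,\bu)$. Its coefficient of
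$\del_t$ is positive definite: it is $eu^0$ on velocities orthogonal to $\bv$,
and the remaining $2\times2$ block has positive diagonal and determinant
$c_s^{-2}-|\bv|^2>0$. The left sides of \eqref{E:transport} have the form
$\ell_1\cdot DU$ and $\ell_2\cdot DU$. Multiply these two equations by the
vectors $\ell_1$ and $\ell_2$, and add them to \eqref{E:wave}, regarded as the
$q$ and $\bu$ rows of a system for $U$. The result is an equivalent symmetric
system $A^\alpha(U)\del_\alpha U=F(U)$ with $A^0>0$ and $F(\bar U)=0$.

The rest of (a) is the usual local energy argument (cf.\ \cite{Si84}). Let
$W=U-\bar U$ and $\eta=W\cdot A^0(\bar U)W$. Since $U$ is $C^1$, on any compact
set we have $A^\alpha(\bar U)\del_\alpha W=O(|W|)$. Therefore
\[
\del_t\eta+\operatorname{div}\big(2(q-\bar p)\bu\big)\leq C\eta,
\qquad
2|q-\bar p||\bu|\leq c\Big(\frac{(q-\bar p)^2}{\bar ec^2}
+\bar e|\bu|^2\Big)\leq c\eta .
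\]
Thus $Y(t)=\int_{|x-x_0|\leq d-ct}\eta\,dx$ satisfies $Y'\leq CY$ and $Y(0)=0$,
so it vanishes.

For (b), apply the textbook theorem together with (a). Because
$\|\bu\|_{L^\infty}\leq R(t)\|\nabla\bu\|_{L^\infty}$, if $T_0<\infty$ then
either $N$ is unbounded or $(\rho,n,\Pi)$ leaves every compact subset of $\cP$.
An admissible continuation would be $C^1$ on the compact set
$[0,T_0]\times\overline{B_{R(T_0)}}$, which rules out both alternatives. So
there is no such continuation.
\end{proof}

\begin{remark}
The exclusion of $e=0$ from $\cP$ costs nothing under the hypotheses of
\cite{DHR}. With $h=\rho+p$, those hypotheses give $h(1-\lambda h)\geq0$, while
\[
De=-e\big[(1+c_s^2)\theta+\tau_0^{-1}(1+\lambda e-2\lambda h)\big]
+\tau_0^{-1}h(1-\lambda h).
\]
So, by the argument used in \cite{DHR} for the weak energy condition, $e$
cannot reach zero as long as the solution stays $C^1$ with $0<c_s^2<1$.
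\end{remark}

We now come to the main step.

\begin{proof}[Proof of Theorem \ref{T:moment}]
Since $\rho>0$ and $e>0$, formula \eqref{E:T} gives
\begin{equation}\label{E:signs}
T^{00}=\rho+e|\bu|^2>0,\qquad T^{ii}+3T^{00}=e\,(3+4|\bu|^2)>0 .
\end{equation}
At the constant state these two quantities equal $\bar\rho$ and $3\bar e$. Let
$S^{\alpha\beta}$ be $T^{\alpha\beta}$ minus its value at the constant state.
Fix $t$ and write $R=R(t)$. On the time interval $[0,t]$, the tensor $S$ is
$C^1$, divergence-free, and zero outside $B_R$. Put
\[
E=\int S^{00}\,dx,\qquad J=\int|x|^2S^{00}\,dx .
\]
Integration by parts gives $E'=0$, $J'=2\int x_iT^{0i}\,dx$ and
$J''=2\int S^{ii}\,dx$. By the second inequality in \eqref{E:signs},
\begin{equation}\label{E:Jpp}
J''\geq-6E-6\bar e|B_R|\quad\text{on }[0,t].
\end{equation}
By the first inequality in \eqref{E:signs}, at time $t$,
\[
R^2E-J(t)=\int_{B_R}(R^2-|x|^2)S^{00}\,dx\geq-\bar\rho R^2|B_R| .
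\]
Taylor's formula now yields
\[
J(0)+tJ'(0)-3t^2E-3\bar et^2|B_R|\leq J(t)\leq R^2E+\bar\rho R^2|B_R|,
\]
and the inequality between the outer terms is \eqref{E:key}.
\end{proof}

The standard continuation principle, which is also the one invoked in
\cite{DHR}, gives only an upper limit in \eqref{E:lim}. The sole purpose of the
next lemma is to obtain the full limit, as the theorem is stated there. Its
proof is the classical estimate along characteristics in one space dimension
(cf.\ \cite{Jo}).

\begin{lemma}\label{L:radial}
In Proposition \ref{P:local}(b), suppose that $T_0<\infty$, that the solution
is spherically symmetric and equals the constant state for $|x|\leq R_0/4$, and
that $(\rho,n,\Pi)$ stays in a compact subset of $\cP$. Then $N(t)\to\infty$ as
$t\to T_0^-$.
\end{lemma}

\begin{proof}
Write $r=|x|$, $\bu=\sinh\phi\;x/r$, $V=(\rho,n,q,\phi)$ and
$D^\perp=\sinh\phi\,\del_t+\cosh\phi\,\del_r$. Then
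$\theta=D^\perp\phi+2r^{-1}\sinh\phi$, and the second equation in
\eqref{E:wave} reads $eD\phi+D^\perp q=0$. Hence
\[
(D\pm c_sD^\perp)q\pm ec_s(D\pm c_sD^\perp)\phi=-f-2ec_s^2r^{-1}\sinh\phi .
\]
Divide these two equations by $\cosh\phi\pm c_s\sinh\phi$, and
\eqref{E:transport} by $\cosh\phi$. We obtain four equations
\[
l_k\cdot(\del_t+\mu_k\del_r)V=b_k,\qquad k=1,\dots,4\quad\text{(no sum)},
\]
in which the vectors $l_k(\rho,n,q)$ form a basis. The coefficients
$l_k,\mu_k,b_k$ are smooth functions of $(\rho,n,q)$, $\tanh\phi$,
$1/\cosh\phi$ and $1/r$, and $c_s$ stays away from $0$ and $1$. So they are
bounded for $r\geq R_0/4$, together with their first derivatives in $(r,V)$.

Let $w_k=l_k\cdot\del_rV$ and $m(t)=1+\max_k\|w_k(t)\|_{L^\infty}$. Then
$|\del_tV|+|\del_rV|\leq Cm$, and differentiating the equations in $r$ gives
$|(\del_t+\mu_k\del_r)w_k|\leq Cm^2$. Since $w_k=0$ for $r\leq R_0/4$,
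integration along characteristics gives
\[
m(t)\leq m(s)+C\int_s^tm(t')^2\,dt',\qquad 0\leq s\leq t<T_0 .
\]
If $Cm(s)(T_0-s)<1$ for some $s$, comparison with $y'=Cy^2$ shows that $m$ is
bounded. Then $\phi$ and $N$ are bounded, contrary to Proposition
\ref{P:local}(b). Thus $m(s)\geq1/(C(T_0-s))$ for all $s$. Finally,
$m\leq C'(1+N)$ because $|\del_r\phi|\leq|\nabla\bu|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $0<t_*\leq(1-c)R_0/2$ and let
\[
\omega(r)=r^2+2t_*r-3t_*^2-R(t_*)^2 .
\]
Then $\omega(R_0)=t_*\big(2(1-c)R_0-(3+c^2)t_*\big)>0$. So we can choose a
smooth function $\chi\geq0$, $\chi\not\equiv0$, with compact support in
$\{r\in(R_0/2,R_0):\omega(r)>0\}$. For $\sigma>0$ take the smooth, admissible,
localized data
\[
(\mathring\rho,\mathring n,\mathring\Pi)=(\bar\rho,\bar n,0),\qquad
\mathring\bu=\sigma\chi(|x|)\frac{x}{|x|}.
\]
For these data $\mathring T^{00}-\bar\rho=\bar e\sigma^2\chi^2$. Since
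$u^0\geq|\bu|$, we also have $x_i\mathring T^{0i}\geq\bar e\sigma^2|x|\chi^2$.
At $t=t_*$ the left side of \eqref{E:key} is therefore at least
\[
\bar e\sigma^2\int\omega(|x|)\chi(|x|)^2\,dx ,
\]
which tends to infinity with $\sigma$. The right side does not depend on
$\sigma$. Fix $\sigma$ so large that \eqref{E:key} fails. By Theorem
\ref{T:moment}, the solution given by Proposition \ref{P:local} has
$T_0\leq t_*$. This proves 1), 2), and 3) with an upper limit.

By uniqueness the solution is spherically symmetric. Since $ct_*\leq R_0/8$,
Proposition \ref{P:local}(a) shows that it equals the constant state for
$|x|\leq R_0/4$. Lemma \ref{L:radial} now gives 3) as stated.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:stab} and \ref{T:euler}]
Among localized data, admissibility and the failure of \eqref{E:key} at $t_*$
are open conditions in the supremum norm. So Theorem \ref{T:stab} follows from
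Theorem \ref{T:moment} and Proposition \ref{P:local}. A solution of the Euler
equations, together with $\Pi=0$, solves \eqref{E:rho}--\eqref{E:Pi} with
$\zeta=0$. This gives Theorem \ref{T:euler}.
\end{proof}

\begin{remark}
If an upper limit in \eqref{E:lim} is enough, one can skip Theorem
\ref{T:moment} and Lemma \ref{L:radial} and use the first moment. Perturb only
the velocity, taking $\mathring\bu=(\sigma\psi,0,0)$ with $\psi\geq0$ an even,
nonzero bump function in $B_{R_0}$. The momentum $P=\int T^{01}dx$ is
conserved, and $P\geq E=\bar e\sigma^2\int\psi^2dx$. Using only $T^{00}>0$, we
find
\[
tE\leq tP=\int x^1S^{00}(t,x)\,dx\leq R(t)E+\bar\rho R(t)|B_{R(t)}| .
\]
For fixed $t>R_0/(1-c)$ we have $t>R(t)$, so this fails for large $\sigma$.
\end{remark}

\section{General outgoing data}\label{S:general}

In \cite{DHR} the main theorem is deduced from a criterion that also applies to
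velocity profiles other than thin shells. For completeness we show that
Taylor's formula recovers this criterion too. Here we do use a lower bound for
$\Pi$, and we prove it by a condensed form of the state-space construction of
\cite{DHR}.

We assume the following part of (A1)--(A5) in \cite{DHR}. The functions $p$ and
$a=\zeta/\tau_0$ are smooth and Lipschitz on $\R\times(0,\infty)$, with
\[
\del_\rho a\geq0,\qquad
\bar A:=\int_0^\infty\sup_\rho|a(\rho,n)|\,\frac{dn}{n}<\infty .
\]
At physical states, $p$ is bounded below, $\lambda\geq0$ and
$\lambda(\rho+p)\leq1$.

\begin{theorem}
Let $(\mathring\rho,\mathring n,\mathring\Pi,\bu_1)$ be smooth admissible
localized data with
\begin{equation}\label{E:criterion}
\int\mathring e\,|\bu_1|\,x\cdot\bu_1\,dx>
\frac{2c}{1+c^2}\,R_0\int\mathring e\,|\bu_1|^2\,dx .
\end{equation}
For all large $\sigma$, the solution with data
$(\mathring\rho,\mathring n,\mathring\Pi,\sigma\bu_1)$ has $T_0<\infty$.
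\end{theorem}

The criterion of \cite{DHR} is \eqref{E:criterion} with the larger constant
$\frac{(1+c)^2}{2(1+c^2)}$.

\begin{proof}
The vector field $X=e\del_\rho+n\del_n+a\del_\Pi$ on
$\R\times(0,\infty)\times\R$ is complete. Let $G(\rho,n,\Pi)$ be the value of
$\Pi$ at the point where the integral curve through $(\rho,n,\Pi)$ meets
$\{n=1\}$. Then $XG=0$ and $|G-\Pi|\leq\bar A$. A variation $(\xi_1,\xi_2)$ of
$(\rho,\Pi)$ along such a curve obeys
\[
\xi_1'=(1+\del_\rho p)\xi_1+\xi_2,\qquad \xi_2'=(\del_\rho a)\xi_1 .
\]
The off-diagonal coefficients are nonnegative. Hence the quadrant
$\xi_1,\xi_2\geq0$ is invariant forward, and the quadrant $\xi_1\leq0\leq\xi_2$
is invariant backward. Both contain $(0,1)$, so $\del_\Pi G\geq0$.

Along the flow lines of an admissible solution,
$DG=-\theta XG-f\del_\Pi G=-f\del_\Pi G$. Also $1+\lambda\Pi\geq0$, because
$e>0$. Wherever $G<-\bar A$ we have $\Pi<0$, hence $f\leq0$ and $DG\geq0$. It
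follows that $\Pi\geq-\|\mathring\Pi\|_{L^\infty}-2\bar A$.

Thus $T^{ii}\geq3q$ is bounded below independently of $\sigma$, and
\eqref{E:Jpp} can be replaced by $J''\geq-C|B_R|$. So \eqref{E:key} holds
without the term $-3t^2$, with a new right side that is still independent of
$\sigma$. Let $\nu$ be the probability measure proportional to
$\mathring e|\bu_1|^2dx$, and let $y=\int x\cdot\bu_1/|\bu_1|\,d\nu$. By
\eqref{E:criterion}, $y>2cR_0/(1+c^2)>cR_0$. Take $t=(y-cR_0)/c^2$, and suppose
that $T_0>t$ for arbitrarily large $\sigma$. Divide the inequality by
$\sigma^2$, let $\sigma\to\infty$, and use $\int|x|^2d\nu\geq y^2$. This gives
\[
0\geq y^2+2ty-(R_0+ct)^2=\frac{y}{c^2}\big((1+c^2)y-2cR_0\big)>0,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} F. S. Bemfica, \emph{Finite-time gradient blow-up and shock
formation in Israel-Stewart theory: Bulk, shear, and diffusion regimes},
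arXiv:2508.04717.

\bibitem{BDN} F. S. Bemfica, M. M. Disconzi and J. Noronha, \emph{Causality of
the Einstein-Israel-Stewart theory with bulk viscosity}, Phys. Rev. Lett. 122
(2019), 221602.

\bibitem{BS} S. Benzoni-Gavage and D. Serre, \emph{Multi-dimensional Hyperbolic
Partial Differential Equations}, Oxford University Press, 2007.

\bibitem{DHR} M. M. Disconzi, V. Hoang and M. Radosz, \emph{Breakdown of smooth
solutions to the M\"uller-Israel-Stewart equations of relativistic viscous
fluids}, Lett. Math. Phys. 113 (2023), no. 3; arXiv:2008.03841.

\bibitem{GT} Y. Guo and A. S. Tahvildar-Zadeh, \emph{Formation of singularities
in relativistic fluid dynamics and in spherically symmetric plasma dynamics},
Contemp. Math. 238 (1999), 151--161.

\bibitem{IS} W. Israel and J. M. Stewart, \emph{Transient relativistic
thermodynamics and kinetic theory}, Ann. Phys. 118 (1979), 341--372.

\bibitem{Jo} F. John, \emph{Formation of singularities in one-dimensional
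nonlinear wave propagation}, Comm. Pure Appl. Math. 27 (1974), 377--405.

\bibitem{LDN} A. Lerman, M. M. Disconzi and J. Noronha, \emph{Local
well-posedness and singularity formation in non-Newtonian compressible fluids},
arXiv:2307.09611.

\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of
Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{Mu} I. M\"uller, \emph{Zum Paradoxon der W\"armeleitungstheorie},
Z. Phys. 198 (1967), 329--344.

\bibitem{OD} D. D. Oliveira and G. S. Denicol, \emph{Breakdown of smooth shock
solutions in transient relativistic hydrodynamics}, arXiv:2607.15756.

\bibitem{PS} R. Pan and J. A. Smoller, \emph{Blowup of smooth solutions for
relativistic Euler equations}, Comm. Math. Phys. 262 (2006), 729--755.

\bibitem{Si84} T. C. Sideris, \emph{Formation of singularities in solutions to
nonlinear hyperbolic equations}, Arch. Rational Mech. Anal. 86 (1984),
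369--381.

\bibitem{Si85} T. C. Sideris, \emph{Formation of singularities in
three-dimensional compressible fluids}, Comm. Math. Phys. 101 (1985), 475--485.

\end{thebibliography}

\end{document}
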